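\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\newsection}{\par\medskip\noindent
  \refstepcounter{subsection}{\large\bf\thesubsection\kern.4em}}
\newenvironment{statement}[1]
  {\par\medskip\noindent{\large\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{pf}
  {\par\noindent\underline{Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\remark}{\par\medskip\noindent{\large\bf Remark:}\ }

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\LG}{\Lambda\mathbf{SL}(2,\C)_\sigma}
\newcommand{\LP}{\Lambda^+\mathbf{SL}(2,\C)_\sigma}
\newcommand{\LM}{\Lambda^-_*\mathbf{SL}(2,\C)_\sigma}
\newcommand{\LU}{\Lambda\mathbf{SU}(2)_\sigma}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
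\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE Meromorphic Potentials and Branch Orders\\[1mm] of CMC Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The method of Dorfmeister, Pedit and Wu \cite{DPW} builds surfaces of
constant mean curvature (CMC) in $\R^3$ out of potentials
\begin{equation}\label{pot}
\xi=\xi(f,g)=\lambda^{-1}\mat{0}{f}{g}{0}\dd z,
\qquad \lambda=e^{i\theta}\in S^1 .
\end{equation}
The functions $f$ and $g$ are meromorphic on $D$, the plane or the open
unit disk, and are finite at $0$. Their product $E=fg$ represents the Hopf
differential. As in \cite{DH}, it is assumed to be holomorphic and not
identically zero. There are three steps:
\begin{enumerate}
\item Integrate the potential:
\begin{equation}\label{ivp}
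\dd g_-=g_-\xi,\qquad g_-(0,\lambda)=I .
\end{equation}
\item Split $g_-=FB$ into a unitary and a positive loop.
\item Insert $F$ into the Sym--Bobenko formula
\begin{equation}\label{sym}
\Phi=\partial_\theta F\cdot F^{-1}+\tfrac i2F\sigma_3F^{-1}
\in\mathbf{su}(2)\cong\R^3,\qquad \sigma_3=\diag(1,-1),
\end{equation}
evaluated at an arbitrary fixed $\lambda\in S^1$.
\end{enumerate}
The second step takes place in the group $\LG$ of loops
$S^1\to\mathbf{SL}(2,\C)$ whose diagonal is even and whose off-diagonal is
odd in $\lambda$. Its subgroups $\LU$, $\LP$ and $\LM$ consist,
respectively, of the unitary loops, of those extending holomorphically to
$|\lambda|<1$, and of those extending holomorphically to $|\lambda|>1$ with
value $I$ at $\infty$. We use loops of Sobolev class $H^2$. This choice is
immaterial, since $g_-$ is an entire function of $\lambda^{-1}$. The only
theorem on loop groups that we need is the Iwasawa decomposition
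\cite[Ch.~8]{PS}, \cite[\S2]{DPW}:
\begin{quote}
Every element of $\LG$ is uniquely a product $FB$ with $F\in\LU$, $B\in\LP$
and $B|_{\lambda=0}=\diag(\rho,\rho^{-1})$, $\rho>0$. The two factors depend
real analytically on the element.
\end{quote}

Let $\M$ be the set of potentials for which \eqref{ivp} has a meromorphic
solution on $D$ with values in $\LM$. For $\xi\in\M$ the map $\Phi$ is
defined outside the set $S$ of poles of $\xi$. Dorfmeister and Haak
\cite[Theorem~3.13]{DH} determined when it extends to an immersion of $D$.
Their condition is that at every point
\[
\ord f\equiv 0\ \text{ or }\ {-2}\pmod{2m+4},\qquad m=\ord E .
\]
Their proof moves $\xi$ through its dressing orbit. It uses the Birkhoff
decomposition, the meromorphy of the Birkhoff factors, and a theorem that
dressing preserves smoothness. It ends with a case analysis in which the
absence of branch points is imposed anew on each dressed surface
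\cite[\S\S3.2--3.8, 3.12]{DH}. We know of no other proof. Brander and
Dorfmeister \cite[\S2.2]{BD}, for instance, restate the theorem and refer to
dressing for the treatment of poles.

This note gives a proof which needs none of those ingredients, because the
surface is never changed. Multiplying $g_-$ on the right by an explicit
triangular matrix lowers the pole order of $\xi$ and preserves both $\Phi$
and the integer
\begin{equation}\label{delta}
\delta=\dist\bigl(1+\ord f,\ (2m+4)\Z\bigr).
\end{equation}
When no pole is left, $\delta-1$ is the order of $f$, and hence the vanishing
order of $\dd\Phi$. This settles necessity and sufficiency, for poles and for
zeroes, at the same time. It also shows more: for every $\xi\in\M$ the map
$\Phi$ extends real analytically to $D$, with branch order exactly
$\delta-1$. The assumption of \cite{DH} that all orders of $f$ are even is
not needed.

The tools have a history. The substitutions $f\mapsto f/b^2$ and
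$f\mapsto fc^2$ below are, up to constants, those produced by the basic
dressings of \cite[\S3.7]{DH}, and the idea of lowering orders by
alternating them comes from that paper. Removing a pole by a positive gauge
is a standard device of the DPW method; see e.g.\ \cite{Tr}. Triangular
gauges of the kind we use, and their relation to Weyl group reflections, are
known for Miura opers from Mukhin and Varchenko \cite[\S3]{MV} and Frenkel
\cite{Fr}; see \cite[\S3.7]{GLVW} for affine $\mathbf{sl}(2)$. They are a
matrix form of the Darboux transformations which Duistermaat and Gr\"unbaum
\cite{DG} applied to Schr\"odinger operators without monodromy. Our
contribution is to show that these gauges, together with the invariant
\eqref{delta}, replace the whole dressing argument.

Section~\ref{solutions} removes the poles, and Section~\ref{smoothness}
deduces the theorem. Section~\ref{criterion}, on which the theorem does not
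depend, recovers the description of $\M$ given in \cite[\S2.8]{DH}.
Section~\ref{examples} contains three examples. The appendix reproduces the
standard computation of $\dd\Phi$ for a holomorphic potential.

\section{Single-valued solutions of $\dd\Psi=\Psi\xi$}\label{solutions}

\newsection\label{residue}
Fix $z_0\in D$. We write $\ord$ for the order at $z_0$, negative at a pole,
and $m=\ord E\ge0$. Throughout, $U$ is a disk around $z_0$, shrunk whenever
necessary, and $U^*=U\setminus\{z_0\}$. In \ref{residue} and \ref{descent}
potentials need only be defined on $U$.

We call $\xi$ \emph{integrable at $z_0$} if $\dd\Psi=\Psi\xi$ has a
single-valued holomorphic solution $\Psi:U^*\to\LG$. A potential in $\M$ is
integrable at every point, with $\Psi=g_-$.

\begin{statement}{Lemma}
If $\xi(f,g)$ is integrable at $z_0$, then $\res_{z_0}f=\res_{z_0}g=0$.
\end{statement}

\begin{pf}
Let $\gamma\subset U^*$ be a circle around $z_0$, starting at $z_1$. Picard
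iteration expresses the value of $\Psi(z_1)^{-1}\Psi$ after one turn along
$\gamma$ as an everywhere convergent power series in $\lambda^{-1}$,
\[
I+\lambda^{-1}\oint_\gamma\mat{0}{f}{g}{0}\dd z+\lambda^{-2}(\cdots).
\]
This value is $I$ for all $\lambda\in S^1$, so the integral vanishes.
\end{pf}

\newsection\label{descent}
By a \emph{gauge} we mean a holomorphic map $G:U^*\to\LP$ which is polynomial
in $\lambda$ and meromorphic at $z_0$. If $\Psi$ is a solution for $\xi$,
then $\Psi G$ is a solution for $\xi.G=G^{-1}(\xi G+\dd G)$.

Suppose that $f=b'$ with $b$ meromorphic on $U$. We may assume that $b$ has
no zeroes or poles in $U^*$. Then
\begin{equation}\label{gaugeb}
G=\mat{b}{0}{-\lambda}{1/b}\qquad\text{gives}\qquad
\xi(f,g).G=\xi(f/b^2,\,gb^2),
\end{equation}
because
\[
\xi(f,g)\,G+\dd G
=\mat{0}{\lambda^{-1}f/b}{\lambda^{-1}gb}{-f/b^2}\dd z
=G\,\xi(f/b^2,\,gb^2).
\]
Conjugation by
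$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ exchanges the
roles of $f$ and $g$. So if $g=c'$ with $c$ meromorphic on $U$, then
\begin{equation}\label{gaugec}
G=\mat{1/c}{-\lambda}{0}{c}\qquad\text{gives}\qquad
\xi(f,g).G=\xi(fc^2,\,g/c^2).
\end{equation}
Neither gauge changes $E$.

\begin{statement}{Proposition}
Let $\xi$ be integrable at $z_0$, and define $\delta$ by \eqref{delta}. There
is a gauge $G$ such that $\xi.G=\xi(\hat f,\hat g)$ is holomorphic at $z_0$,
with $\hat f\hat g=E$ and $\ord\hat f=\delta-1$.
\end{statement}

\begin{pf}
Put $p=1+\ord f$. We use induction on the pole order $n\ge0$ of $\xi$ at
$z_0$. If $n=0$, then $1\le p\le m+1$. Hence $\delta=p$, and we take $G=I$.

Let $n>0$, so that one of the entries $f,g$ has order $-n$ and the other has
order $m+n$. By Lemma~\ref{residue} we have $n\ge2$, and the entry with the
pole has a meromorphic primitive, of order $1-n$. Apply \eqref{gaugeb} or
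\eqref{gaugec} with this primitive. The new potential is again integrable at
$z_0$, and the orders of the two entries change by
\[
(-n,\ m+n)\ \longmapsto\ (n-2,\ m-n+2).
\]
Both new orders exceed $-n$, so the pole order has dropped.

If $f$ had the pole, then $p=1-n$ has become $n-1=-p$. If $g$ had the pole,
then $p=m+n+1$ has become $m-n+3=(2m+4)-p$. Both reflections preserve the
distance to $(2m+4)\Z$, so $\delta$ is unchanged. The induction hypothesis
now supplies a second gauge, and the product of the two is the required $G$.
\end{pf}

\newsection\label{criterion}
The proposition also gives quick access to the integrability criterion of
\cite[\S2.8]{DH}. As in \cite[\S2.4]{DH}, consider for $\lambda\in S^1$ the
equation
\begin{equation}\label{scalar}
y''-\frac{f'}{f}\,y'-\lambda^{-2}Ey=0 .
\end{equation}
A pole or zero $z_0$ of $f$ is a regular singular point with exponents $0$
and $1+\ord f$. By the theorem of Frobenius \cite[Ch.~4]{CL}, the larger
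exponent is the order of a solution holomorphic near $z_0$. Let $y_1$ be this
or any other nonzero solution meromorphic near $z_0$.

\begin{statement}{Theorem}
For a potential \eqref{pot} on $D$, these three conditions are equivalent:
\begin{itemize}
\item[a)] $\xi\in\M$;
\item[b)] $\xi$ is integrable at every pole and zero of $f$;
\item[c)] $\res_{z_0}(f/y_1^2)=0$ at every pole and zero $z_0$ of $f$, for
all $\lambda\in S^1$.
\end{itemize}
\end{statement}

\begin{pf}
Clearly a) implies b). Assume b). Every point of $S$ is a pole or zero of
$f$, and $\pi_1(D\setminus S)$ is generated by conjugates of small circles
around these points. So the solution $g_-$ of \eqref{ivp} is single-valued on
$D\setminus S$. Its Picard series, together with $\tr\xi=0$, shows that it
has values in $\LM$. At $z_0\in S$ take $G$ from Proposition~\ref{descent}.
Then $g_-G$ solves a linear equation with holomorphic coefficients on $U$,
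and so extends holomorphically to $U$. Thus $g_-=(g_-G)G^{-1}$ is meromorphic
at $z_0$, which proves a).

A row $(x,y)$ satisfies $\dd(x,y)=(x,y)\xi$ exactly when $x=\lambda y'/f$ and
$y$ solves \eqref{scalar}. The functions $y_1$ and
$y_1\int fy_1^{-2}\,\dd z$ form a basis of solutions of \eqref{scalar}. Hence
all solutions are single-valued on $U^*$ exactly when the residue in c)
vanishes. So b) and c) are equivalent.
\end{pf}

\section{Smoothness of the CMC map}\label{smoothness}

\newsection\label{standard}
Let $\xi(f,g)$ be holomorphic on an open set $V$, and let $\Psi:V\to\LG$
solve $\dd\Psi=\Psi\xi$. Take the Iwasawa decomposition $\Psi=FB$, with
$B|_{\lambda=0}=\diag(\rho,\rho^{-1})$, and denote the map \eqref{sym} by
$\Phi[\Psi]$. We recall two standard facts.

\begin{statement}{Lemma}
a) $\Phi[\Psi G]=\Phi[\Psi]$ for every map $G:V\to\LP$.

\noindent b) $\Phi[\Psi]$ is real analytic and induces the metric
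$16\rho^4|f|^2|\dd z|^2$. Where $f\ne0$, it is an immersion of mean curvature
$-\frac12$.
\end{statement}

\begin{pf}
The loop $BG$ lies in $\LP$ and is diagonal at $\lambda=0$. So the unitary
factor of $\Psi G$ is $Fk$, with $k$ diagonal and independent of $\lambda$,
and $k$ cancels from \eqref{sym}. This proves a). Part b) follows by
differentiating \eqref{sym}, which is done in the appendix.
\end{pf}

\newsection\label{main}
We say that $\xi\in\M$ \emph{yields a CMC immersion} if $\Phi=\Phi[g_-]$
extends from $D\setminus S$ to a smooth CMC immersion of $D$. Part b) of the
next statement is the theorem of Dorfmeister and Haak.

\begin{statement}{Theorem}
Let $\xi=\xi(f,E/f)\in\M$.
\begin{itemize}
\item[a)] $\Phi$ extends real analytically to $D$. Near any $z_0\in D$ it
induces the metric
\[
h\,|z-z_0|^{2(\delta-1)}|\dd z|^2,
\]
where $h$ is positive and real analytic, and $\delta$ is the number
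\eqref{delta} at $z_0$. Moreover $1\le\delta\le m+1$, where $m$ is the order
of $E$ at $z_0$.
\item[b)] $\xi$ yields a CMC immersion if and only if the order $n$ of each
pole of $f$ satisfies
\begin{equation}\label{poles}
n=2,\qquad n=r(2m+4)\qquad\text{or}\qquad n=r(2m+4)+2,
\end{equation}
and the order $n$ of each zero of $f$ satisfies
\begin{equation}\label{zeroes}
n=r(2m+4)\qquad\text{or}\qquad n=r(2m+4)-2 .
\end{equation}
Here $m$ is the order of $E$ at the point in question, and $r\ge1$ is an
integer which may depend on the point.
\end{itemize}
\end{statement}

\begin{pf}
a) Take $G$ and $\hat\xi=\xi.G=\xi(\hat f,\hat g)$ from
Proposition~\ref{descent}. Since $\hat\xi$ is holomorphic on the disk $U$,
the equation $\dd\Psi=\Psi\hat\xi$ has a holomorphic solution
$\Psi:U\to\LG$ which agrees with $g_-G$ at one point of $U^*$, and hence on
all of $U^*$. By Lemma~\ref{standard}, the map $\Phi[\Psi]$ equals $\Phi$ on
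$U^*$, is real analytic on $U$, and induces the metric
$16\rho^4|\hat f|^2|\dd z|^2$ with $\rho>0$ on $U$. Finally
$\ord\hat f=\delta-1$, and this order lies between $0$ and $m$ because
$\hat f\hat g=E$.

b) A continuous extension of $\Phi$ is unique, and by
Lemma~\ref{standard} the one just constructed has mean curvature $-\frac12$
wherever it is immersed. So $\xi$ yields a CMC immersion if and only if
$\delta=1$ at every point. This means $1+\ord f\equiv\pm1$, that is,
$\ord f\equiv0$ or $-2$, modulo $2m+4$. The congruence is automatic for
$\ord f=0$. It is \eqref{poles} for $\ord f=-n<0$, and it is \eqref{zeroes}
for $\ord f=n>0$.
\end{pf}

\remark
In \cite[\S3.1]{DH} the frame $F$ is also required to be smooth on $D$, after
right multiplication by a $\lambda$-independent diagonal unitary function.
This can be arranged for every $\xi\in\M$. Indeed, the unitary factors of the
local solutions $\Psi$ above are smooth, and they differ from $F$ and from
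each other by such functions. Their transition functions define a circle
bundle over $D$. It is trivial because $D$ is contractible, and a section
gives a smooth frame on all of $D$.

\medskip
The two corollaries of \cite[\S3.13]{DH} follow at once.

\begin{statement}{Corollary 1}
A potential in $\M$ with nowhere vanishing $E$ yields a CMC immersion.
\end{statement}

\begin{pf}
At every point $1\le\delta\le m+1=1$.
\end{pf}

\begin{statement}{Corollary 2}
A potential \eqref{pot} lies in $\M$ and yields a CMC immersion whenever $f$
vanishes nowhere and all its poles are double poles without residue.
\end{statement}

\begin{pf}
At a pole of $f$ the gauge $G$ of \eqref{gaugeb} is defined, and it turns the
orders $(-2,m+2)$ into $(0,m)$. If $\Psi$ is a solution for the holomorphic
potential $\xi.G$ on $U$, then $\Psi G^{-1}$ is a solution for $\xi$ on
$U^*$. Now apply Theorems~\ref{criterion} and~\ref{main}.
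\end{pf}

\section{Three examples}\label{examples}

In all three examples $w=z-z_0$ with $z_0\in D\setminus\{0\}$.

\newsection
Let $f=w^{-6}$ and $E=w$, as in \cite[\S4.3]{DH}. Using first
$b=-\frac15w^{-5}$ and then $c=-\frac1{50}w^{-2}$, we find
\[
\xi(w^{-6},\,w^7)\ \longmapsto\ \xi(25w^4,\,\tfrac1{25}w^{-3})
\ \longmapsto\ \xi(\tfrac1{100},\,100w).
\]
The last potential is holomorphic, so $\xi\in\M$ as in Corollary~2. The
surface is immersed, since $\delta=\dist(-5,6\Z)=1$ at $z_0$.

\newsection
Let $f=w^{-4}$ and $E=w^2$. With $b=-\frac13w^{-3}$ a single step gives
$\xi(9w^2,\frac19)$, so again $\xi\in\M$. This time
$\delta=\dist(-3,8\Z)=3$. The map $\Phi$ is real analytic at the pole and
has a branch point of order $2$ there.

\newsection
Let $f=e^ww^{-2}$ and $E=1$. The order conditions of Theorem~\ref{main} hold,
but $\res_{z_0}f=1$, so $\xi\notin\M$ by Lemma~\ref{residue}. Thus, contrary
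to a remark in the arXiv version of \cite[\S2.2]{BD}, the hypothesis
$\xi\in\M$ does not follow from the order conditions.

\appendix
\section{Appendix}

We verify part b) of Lemma~\ref{standard}. The scalar product on
$\mathbf{su}(2)\cong\R^3$ is $\langle X,Y\rangle=-2\tr(XY)$.

\newsection
The Iwasawa factors $F$ and $B$ are real analytic in $z$, and therefore so
are $\rho$ and $\Phi=\Phi[\Psi]$. The form
\[
\alpha=F^{-1}\dd F=B\xi B^{-1}-\dd B\cdot B^{-1}
\]
contains no power of $\lambda$ below $\lambda^{-1}$. It is also twisted, and
skew-hermitian for $\lambda\in S^1$. Hence
\[
\alpha=\lambda^{-1}A\,\dd z+\alpha_0-\lambda A^*\dd\bar z,\qquad
A=\mat{0}{a}{\rho^{-2}g}{0},\quad a=\rho^2f,
\]
where $\alpha_0$ is diagonal and independent of $\lambda$. Differentiating
\eqref{sym} gives
\begin{equation}\label{dphi}
\dd\Phi=F\Bigl(\partial_\theta\alpha+\tfrac i2[\alpha,\sigma_3]\Bigr)F^{-1}
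=-2i\,F\mat{0}{\lambda^{-1}a\,\dd z}{\lambda\bar a\,\dd\bar z}{0}F^{-1}.
\end{equation}
So $\langle\dd\Phi,\dd\Phi\rangle=16|a|^2|\dd z|^2$, as claimed, and
$N=\frac i2F\sigma_3F^{-1}$ is a unit normal.

\newsection
Differentiate the $\dd z$-part of \eqref{dphi} with respect to $\bar z$. This
shows that $F^{-1}\Phi_{z\bar z}F$ is the sum of $-2i|a|^2\sigma_3$ and a
strictly upper triangular matrix. The latter vanishes, because
$\Phi_{z\bar z}$ is skew-hermitian. Thus $\Phi_{z\bar z}=-4|a|^2N$, and where
$a\neq0$ the mean curvature is
\[
H=\frac{2\langle\Phi_{z\bar z},N\rangle}{16|a|^2}=-\frac12 .
\]

\begin{thebibliography}{99}

\bibitem{BD} D.~Brander and J.~F.~Dorfmeister, \emph{Deformations of constant
mean curvature surfaces preserving symmetries and the Hopf differential},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 645--675;
arXiv:1302.2228.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary
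Differential Equations}, McGraw-Hill, 1955.

\bibitem{DH} J.~Dorfmeister and G.~Haak, \emph{Meromorphic potentials and
smooth surfaces of constant mean curvature}, Math. Z. \textbf{224} (1997),
603--640. Section numbers refer to the preprint \emph{Meromorphic Potentials
and Smooth CMC Surfaces}, arXiv:dg-ga/9412007.

\bibitem{DPW} J.~Dorfmeister, F.~Pedit and H.~Wu, \emph{Weierstrass type
representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom.
\textbf{6} (1998), 633--668.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential
equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986),
177--240.

\bibitem{Fr} E.~Frenkel, \emph{Opers on the projective line, flag manifolds
and Bethe Ansatz}, arXiv:math/0308269.

\bibitem{GLVW} D.~Gaiotto, J.~H.~Lee, B.~Vicedo and J.~Wu, \emph{Kondo line
defects and affine Gaudin models}, arXiv:2010.07325.

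\bibitem{MV} E.~Mukhin and A.~Varchenko, \emph{Miura opers and critical
points of master functions}, arXiv:math/0312406.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University
Press, 1986.

\bibitem{Tr} M.~Traizet, \emph{Opening nodes in the DPW method: co-planar
case}, arXiv:2008.07461.

\end{thebibliography}

\end{document}
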